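\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sX}{\mathcal{X}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{K\"ahler manifolds and pairs with nef cotangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Building on the recent abundance theorem, we prove the conjecture of Wu and Zheng on compact K\"ahler manifolds with nef cotangent bundle in every dimension. We extend it to logarithmic cotangent bundles and to singular subvarieties.
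\end{abstract}

\maketitle

\section{Introduction}

Ueno's theorem \cite[Thm.10.9]{Uen75} describes every subvariety of a complex torus as a torus bundle over a variety of general type. Kawamata \cite{Kaw81} obtained a similar description, up to \'etale cover, for normal varieties that are finite over a torus. The following conjecture of Wu and Zheng \cite{WZ02} predicts that for manifolds this structure comes from the nefness of the cotangent bundle alone.

\begin{conjecture}\label{conj}
A compact K\"ahler manifold with nef cotangent bundle has a finite \'etale cover whose Iitaka fibration is a smooth family of complex tori over a projective manifold with ample canonical bundle.
\end{conjecture}

The case of nonpositive bisectional curvature is due to Wu--Zheng and Liu \cite{WZ02,Liu14}. H\"oring \cite{Hor13} proved the conjecture for projective manifolds with semiample canonical bundle, and in dimension at most three. Iwai and Matsumura \cite{IM22} proved it when the canonical bundle has numerical dimension at most one. The abundance theorem of OpenAI (Theorem \ref{abundance} below) removes the semiampleness hypothesis, so together with \cite{Hor13} it settles the projective case. This leaves the K\"ahler case, since H\"oring needs projectivity to exclude fibres of excess dimension, to remove the multiple fibres in codimension two and higher, and to control the base.

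We prove the whole conjecture, under a weaker hypothesis which is also necessary.

\begin{theorem}\label{main}
For a compact K\"ahler manifold $X$ the following are equivalent:
\begin{enumerate}
\item[(a)] The bundle $\Omega_X\otimes K_X^{\otimes m}$ is nef for some integer $m\geq 0$.
\item[(b)] Some finite \'etale cover $X'\to X$ admits a smooth fibration $X'\to Y$ in complex tori onto a projective manifold $Y$ with ample canonical bundle.
\end{enumerate}
In this case $X'\to Y$ is the Iitaka fibration, and $\Omega_X$ is nef if and only if $\Omega_Y$ is nef. In particular Conjecture \ref{conj} holds.
\end{theorem}

Unlike in the projective case, one cannot arrange that $X'\to Y$ has a section; see Arapura's example in \cite[Sec.3]{IM22}. We deduce Theorem \ref{main} from a statement about open manifolds.

\begin{theorem}\label{log}
Let $X$ be a compact K\"ahler manifold and $D$ a reduced simple normal crossing divisor. Suppose that $\Omega_X(\log D)\otimes\sO_X(m(K_X+D))$ is nef for some integer $m\geq 0$. Then there are a finite \'etale cover $U'\to X\setminus D$ and morphisms
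$$
U'\longrightarrow A\longrightarrow Y
$$
such that $U'\to A$ is a principal $(\C^*)^s$-bundle, $A\to Y$ is a smooth fibration in compact complex tori, and $Y$ is a quasi-projective manifold of log general type and of dimension $\kappa(K_X+D)$.
\end{theorem}

For $X$ projective and $K_X+D\equiv 0$ this follows from a theorem of Druel and Lo Bianco \cite[Cor.1.7]{DLB22}. The two steps of the tower cannot be merged into a family of semi-tori. Indeed, let $L$ be an ample line bundle on an abelian variety, let $X=\mathbb P(\sO\oplus L)$, and let $D$ be the sum of the two obvious sections. Then $\Omega_X(\log D)$ is an extension of trivial bundles, but $\pi_1(X\setminus D)$ is not virtually abelian.

The theorems of Ueno and Kawamata allow arbitrary singularities. We show that there too the ambient torus can be replaced by any compact K\"ahler manifold with nef cotangent bundle.

\begin{theorem}\label{sub}
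Let $X$ be a compact K\"ahler manifold with nef cotangent bundle. Let $V$ be a normal compact variety with a finite morphism $V\to X$, for example the normalisation of a subvariety. Then some finite \'etale cover $V'\to V$ admits a smooth fibration in complex tori onto a normal compact variety of general type.
\end{theorem}

From the minimal model program we use the following result.

\begin{theorem}[OpenAI]\label{abundance}
Let $X$ be a compact K\"ahler manifold.
\begin{enumerate}
\item If $D$ is a reduced simple normal crossing divisor and $K_X+D$ is nef, then $K_X+D$ is semiample.
\item If $K_X$ is pseudoeffective, then $X$ has a good minimal model. In particular $X$ is bimeromorphic to a compact K\"ahler klt variety whose canonical divisor is semiample of Iitaka dimension $\kappa(X)$.
\end{enumerate}
\end{theorem}

This is proved in \cite[Thm.1.2, Thm.2.13, Prop.3.8]{OAI26b} assuming logarithmic Iitaka subadditivity, which a companion paper supplies; see \cite[Sec.2.3]{OAI26c} for the unconditional form, and also \cite{HL26}. For the projective case see \cite{OAI26a,HJL26}. These sources are recent preprints and we do not reprove them. For Theorems \ref{main} and \ref{log} they serve only to show that $K_X+D$ is semiample. Part (2) is needed only for Theorem \ref{sub}.

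The main technical point is that a function pulled back from the base of the Iitaka fibration has the same vanishing order at all points of a fibre. Its derivatives then give smooth equations for the fibre, as in Hironaka's theory of maximal contact. This local argument replaces Kawamata's theorem on rational curves \cite{Kaw91} in the proof of equidimensionality, and it does not need a K\"ahler metric. We then use the K\"ahler form to remove all multiple fibres at once.

\begin{center}
{\bf Notation}
\end{center}

Varieties and manifolds are complex analytic and irreducible. A \emph{fibration} is a proper surjective morphism with connected fibres between normal varieties. A \emph{torus fibration} is a smooth fibration $\varphi:A\to Y$ whose fibres are complex tori. If $Y$ is smooth we put $\lambda=\varphi_*K_{A/Y}$, so that $K_A=\varphi^*(K_Y+\lambda)$.

A \emph{torus quotient} is a manifold with a finite \'etale cover by a complex torus. Its fundamental group has a unique maximal normal abelian subgroup, the \emph{translation subgroup}, and the corresponding cover is a torus.

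A \emph{pair} $(X,D)$ consists of a manifold and a reduced simple normal crossing divisor. A submanifold is \emph{transverse} to $D$ if it is transverse to every intersection of components of $D$.

A vector bundle $E$ on a compact manifold is \emph{numerically flat} if $E$ and $E^*$ are nef. On a reduced compact space we define both notions on a resolution. We use the following facts from \cite[Sec.1]{DPS94}.
\begin{itemize}
\item[(N1)] Pull-backs, quotients, extensions and tensor products of nef bundles are nef. Nefness can be tested on a finite \'etale cover.
\item[(N2)] If $E\to Q$ is a surjection of bundles with $E$ and $\det Q^*$ nef, then its kernel is nef.
\item[(N3)] If $E$ is nef on a connected reduced compact space, a section of $E^*$ vanishes either everywhere or nowhere.
\item[(N4)] A numerically flat bundle on a compact K\"ahler manifold is an iterated extension of hermitian flat bundles. So it is semistable and its real Chern classes vanish. It also has a flat holomorphic connection \cite{Sim92,Den21}.
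\end{itemize}
Applying (N3) to exterior powers, we see that a morphism between numerically flat bundles has constant rank.

\section{Structure results for fibrations}

The first lemma should be compared with \cite[Lemma 2.1]{Hor13}, where $D=0$, the total space is K\"ahler and the fibration is assumed equidimensional.

\begin{lemma}\label{seifert}
Let $(X,D)$ be a pair and $f:X\to M$ a fibration such that $\Omega_X(\log D)$ is numerically flat on every reduced fibre. Then $M^\circ:=f(X\setminus D)$ is open, and every reduced fibre $Z$ over $M^\circ$ has the following properties.
\begin{enumerate}
\item It is a submanifold of codimension $\dim M$, transverse to $D$. The bundles $N_{Z/X}$ and $\Omega_Z(\log D|_Z)$ are numerically flat.
\item It has an $f$-saturated neighbourhood with a finite \'etale cover $\tilde N$ whose Stein factorisation is a smooth fibration $\tilde N\to\Sigma$ onto a ball. The general fibres of $\tilde N\to\Sigma$ map isomorphically onto fibres of $f$.
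\end{enumerate}
\end{lemma}

\begin{proof}
Put $E=\Omega_X(\log D)$ and $r=\dim M$. Let $Z$ be the reduced fibre over $y\in M^\circ$, and fix $x_0\in Z\setminus D$.

\step{Step 1: Vanishing orders are constant along $Z$.}
For a germ of function $h$ at $x\in X$, let $o_x(h)$ be the least $k\geq0$ such that $(\xi_1\cdots\xi_kh)(x)\neq0$ for some logarithmic vector fields $\xi_i$, or $\infty$ if there is none. Off $D$ this is the usual vanishing order. Suppose that $o_x(h)\geq k$. By the Leibniz rule, and since logarithmic vector fields are closed under brackets, the number $(\xi_1\cdots\xi_kh)(x)$ is symmetric in the $\xi_i$ and depends only on their values in $E_x^*$. So it defines an element $j^k_xh\in S^kE_x$.

Let $h=f^*g$ with $0\neq g\in\sO_{M,y}$, and let $k=\min_{x\in Z}o_x(h)$. This is finite since $x_0\notin D$. Then $j^kh$ is a non-zero holomorphic section of $S^kE|_Z$. By (N3) it vanishes nowhere, so $o_x(h)=k$ for all $x\in Z$.

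If $k\geq1$, contraction with $j^kh$ is a morphism $c_h:S^{k-1}E^*|_Z\to E|_Z$. Every finite sum of such morphisms has constant rank. Choose a sum of maximal rank $w$. Its image is a subbundle $W\subset E|_Z$ containing the image of every $c_h$. Hence $j^kh$ is a section of $S^kW$ for every $h$ as above.

\step{Step 2: We have $w\geq r$.}
We use an elementary form of the linear Chevalley estimate (cf. \cite{Izu86}). Choose a finite germ $(g_1,\dots,g_r):(M,y)\to(\C^r,0)$ and put $h_i=f^*g_i$. Near $x_0$ some maximal minor $J$ of the Jacobian matrix of the $h_i$ is not identically zero. Cramer's rule gives holomorphic vector fields $\xi_i$ with $\xi_ih_j=J\delta_{ij}$. For a polynomial $P$ we thus have
$$
\xi_i\big(P(h_1,\dots,h_r)\big)=J\cdot(\partial_iP)(h_1,\dots,h_r).
$$
Induction on the degree shows that for $P\neq0$
$$
\ord_{x_0}P(h_1,\dots,h_r)\leq C\deg P,\qquad C:=1+\ord_{x_0}J.
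$$
Filter the polynomials of degree at most $l$ by this order. The $k$-th graded piece injects into $S^kW_{x_0}$, so $\binom{l+r}{r}\leq\binom{Cl+w}{w}$ for all $l$. Therefore $w\geq r$.

\step{Step 3: Proof of (1).}
Let $x\in Z$. The space $W_x$ is spanned by the images in $E_x$ of differentials $du$, where $u=\xi_1\cdots\xi_{k-1}h$ and $h,k$ are as in Step 1. Each such $u$ vanishes on $Z$. Choose $u_1,\dots,u_w$ giving a basis of $W_x$. The kernel of $\Omega_{X,x}\to E_x$ is spanned by the differentials of the equations of the components of $D$ through $x$. So the $u_i$ define a germ of submanifold of codimension $w$ which is transverse to $D$ and contains $(Z,x)$. But $Z$ has codimension at most $r$ at $x$. Hence $w=r$ and $(Z,x)$ is this germ.

Thus $W\simeq N^*_{Z/X}$ and $E|_Z/W\simeq\Omega_Z(\log D|_Z)$. The bundle $W$ is both a quotient and a subbundle of numerically flat bundles, so it is numerically flat. By (N1) and (N2) so is $E|_Z/W$. Finally $f$ is equidimensional on $X\setminus D$ and $M$ is normal, so $M^\circ$ is open.

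\step{Step 4: The spaces $W_x$ form a holomorphic subbundle of $E$ on $f^{-1}(M^\circ)$.}
Replace $M$ by a small neighbourhood of $y$, and view $\eta=dh_1\wedge\dots\wedge dh_r$ as a section of $\bigwedge^rE$. There is a proper analytic subset $M_1\subset M$ outside which $M$ is smooth, $f$ is a submersion and $\eta(x)$ spans $\bigwedge^rW_x$. Let $\Gamma$ be the graph of the meromorphic section $[\eta]$ of the bundle of lines in $\bigwedge^rE$. We claim that every point $(x,\ell)\in\Gamma$ satisfies $\ell=\bigwedge^rW_x$. Then the modification $\Gamma\to X$ is bijective, hence an isomorphism, and the assertion follows.

Let $Z$ now denote the reduced fibre through $x$. Choose a disc $c:\Delta\to\Gamma$, with coordinate $t$, such that $c(0)=(x,\ell)$ and $c(\Delta^*)$ lies over $M\setminus M_1$. Let $\sX$ be the normalisation of the closure of $X\times_M\Delta^*$ in $X\times\Delta$, with projection $q:\sX\to X$. After a finite base change and normalisation, the central fibre $\sX_0$ is reduced. It is connected, and each of its components is finite and surjective over $Z$.

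Write $q^*\eta=t^a\eta'$, where $\eta'$ is holomorphic and not identically zero on $\sX_0$. By (N3) the section $\eta'$ has no zero on $\sX_0$. At a general point of any component of $\sX_0$, the map $\sX\to\Delta$ is a submersion and $q$ maps $\sX_0$ locally isomorphically to $Z\setminus D$. Contraction with $dq(T_{\sX/\Delta})$ kills $\eta'$ for $t\neq0$, hence also at such a point. So $\eta'$ spans $q^*\bigwedge^rW$ on a dense subset of $\sX_0$, and therefore on all of $\sX_0$. The disc $c$ induces a section of $\sX\to\Delta$. Evaluating $[\eta']$ along it proves the claim.

\step{Step 5: Proof of (2).}
Each $W_x$ lies in the image of $\Omega_{X,x}\to E_x$. So a local frame of $W$ has no residues, and consists of pointwise independent holomorphic $1$-forms. Their kernel is a subbundle of the tangent bundle which generically equals $\ker df$. It is thus a regular foliation, and $f$ is constant on its leaves. By (1) the leaves are the reduced fibres.

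Let $\Sigma$ be a germ of transversal to $Z$. The germ $\Sigma\to(M,y)$ is finite and invariant under the holonomy group of $Z$, so this group is finite. Now (2) is Reeb's local stability theorem.
\end{proof}

Next we describe the fibres. In the projective case the following statement is \cite[Cor.1.7]{DLB22}, and we follow the approach through the rationally connected quotient.

\begin{lemma}\label{flat}
Let $(Z,D)$ be a compact K\"ahler pair such that $\Omega_Z(\log D)$ is numerically flat. Then there is a smooth fibration $\rho_Z:Z\to A_Z$ onto a torus quotient such that every fibre $F$ is transverse to $D$ and is a projective toric manifold with boundary $D|_F$.
\end{lemma}

\begin{proof}
By Yau's theorem, a compact K\"ahler manifold with $c_1=c_2=0$ in real cohomology is a torus quotient. By (N4) this settles the case $D=0$.

In general put $E=\Omega_Z(\log D)$. Let $Z\dashrightarrow B$ be the maximal rationally connected fibration, with $B$ a compact K\"ahler manifold of dimension $b$. It is almost holomorphic and $B$ is not uniruled \cite{GHS03}, so $K_B$ is pseudoeffective by Ou's theorem \cite{Ou25}. The pull-back of $K_B$ is a pseudoeffective line bundle $L$ on $Z$ with a non-zero map
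$$
L\longrightarrow\Omega^b_Z\longrightarrow{\textstyle\bigwedge^b}E.
$$
As $\bigwedge^bE$ is semistable of degree zero, we get $c_1(L)=0$. By (N3) the composite map vanishes nowhere. So the fibration extends to a regular foliation whose conormal bundle is a subbundle of $E$. In particular the leaves are transverse to $D$.

On a compact K\"ahler manifold, if one leaf of a regular foliation is compact with finite holonomy, then so are all leaves \cite{Per01}. By Reeb stability the holonomy cover $\tilde F$ of any leaf $F$ is therefore a K\"ahler deformation of a rationally connected manifold. So $\tilde F$ is simply connected and $h^p(\sO_{\tilde F})=0$ for $p>0$. Then $\tilde F$ is projective with $\chi(\sO_{\tilde F})=1$, which forces $\tilde F=F$. Thus the leaves are the fibres of a smooth fibration $\rho_Z:Z\to A_Z$.

The base is K\"ahler, by fibre integration of a power of a K\"ahler form. The bundle $\rho_Z^*T_{A_Z}$ is a quotient of $E^*$ with determinant $L^*$, so it is numerically flat. Since $\rho_Z^*$ is injective on real cohomology, $A_Z$ is a torus quotient.

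On a fibre $F$ the bundle $E|_F$ is trivial by (N4). Hence so is $\Omega_F(\log D|_F)$, its quotient by the trivial conormal bundle. By Winkelmann's theorem \cite{Win04}, $F$ is then an equivariant compactification of the semi-abelian variety $F\setminus D$. The abelian part is zero because $h^1(\sO_F)=0$.
\end{proof}

We now remove the multiple fibres, in a form that also applies to singular spaces. Over a small contractible open set $\Sigma$ of the base, a torus fibration can be written as $\sT=(\Sigma\times\C^d)/\Lambda$. Here $\Lambda\simeq\Z^{2d}$ is a group of holomorphic maps $\Sigma\to\C^d$, which we view as vertical vector fields. The compact group $\TT=\Lambda_\R/\Lambda$ acts on $\sT$ by holomorphic translations.

A \emph{torus chart} on a normal variety $V$ is a local isomorphism $e:\sT\to V$ from such a family. A \emph{torus atlas} is a collection of charts covering $V$ such that the groups $e_*\Lambda$ glue to a local system of vector fields on $V$, again denoted by $\Lambda$. By the identity theorem it is enough to check the gluing on a dense open set.

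\begin{lemma}\label{atlas}
Let $V$ be a normal variety with a torus atlas and finitely generated fundamental group. Let $\omega$ be a smooth closed real $(1,1)$-form on $V$ that is K\"ahler on the tori of the charts. Then there are a finite \'etale cover $V'\to V$ and a torus fibration $\varphi:V'\to Y$ whose fibres are the lifts of these tori. Moreover $R^1\varphi_*(\Z/3)$ is constant.
\end{lemma}

This use of the K\"ahler form goes back to Blanchard \cite{Bla56}. For related results on torus fibrations see \cite{Kol93,Nak99}.

\begin{proof}
{\bf Step 1: A closed $1$-form.}
For $x\in V$ put $\TT_x=\Lambda_{\R,x}/\Lambda_x$. An element $a\in\TT_x$ defines a germ of local isomorphism $\tau_a:(V,x)\to V$, namely translation by $a$ in a chart. This is the time-one flow of $a$, so it does not depend on the chart. Put
$$
\bar\omega_x=\int_{\TT_x}(\tau_a^*\omega)_x\,da .
$$
In every chart $\bar\omega$ is the $\TT$-average of $\omega$. So it is smooth, closed, invariant, and K\"ahler on the tori.

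View local sections $v,v'$ of $\Lambda_\R$ as real vector fields. By Cartan's formula $\iota_v\bar\omega$ is closed and $\bar\omega(v,v')$ is constant. Thus $\bar\omega$ induces a flat symplectic form on $\Lambda_\R$, and the rule
$$
\bar\omega(v,\theta(\xi))=\bar\omega(v,\xi)\qquad\text{for all }v\in\Lambda_\R
$$
defines a closed $1$-form $\theta$ with values in $\Lambda_\R$. It satisfies $\theta(v)=v$.

\step{Step 2: The cover.}
Integration of $\theta$ gives a cocycle $\pi_1(V,x)\to\Lambda_{\R,x}$; for Stokes' theorem on singular spaces see \cite{BH69}. Its restriction to $\pi_1(\TT_x)=\Lambda_x$ is the identity. Since $\pi_1(V)$ is finitely generated, the cocycles with this property form a finite-dimensional affine space defined over $\Q$. Choose a rational point and clear denominators. We get a class $c\in H^1(V,\Lambda)$ whose restriction to $\TT_x$ is $N\cdot\mathrm{id}$, with $N$ a positive multiple of $3$. The restriction is locally constant in $x$, so this holds for all $x$.

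The cocycle and the monodromy define a homomorphism
$$
\pi_1(V,x)\longrightarrow(\Lambda_x/N\Lambda_x)\rtimes\GL(\Lambda_x/N\Lambda_x).
$$
Let $V'\to V$ be the cover given by its kernel. On $V'$ the local system $\Lambda/N\Lambda$ is constant and $c$ vanishes modulo $N$. The fundamental group of a chart maps into the kernel, so the charts lift to a torus atlas on $V'$.

\step{Step 3: The tori embed in $V'$.}
Let $x\in V'$, and consider the immersion $\epsilon:\TT_x\to V'$ given by $a\mapsto\tau_a(x)$. Suppose that $\epsilon(a)=\epsilon(b)$. Then $\epsilon(a+v)=\epsilon(b+\mu v)$ for all $v$, where $\mu\in\GL(\Lambda_x)$ is the monodromy along the image of a path from $a$ to $b$. So the fibres of $\epsilon$ are the orbits of the group $G$ of affine automorphisms $\gamma$ of $\TT_x$ with $\epsilon\circ\gamma=\epsilon$.

Since $\epsilon$ is an immersion, $G$ acts freely and is finite. The linear parts of its elements have finite order and are congruent to $1$ modulo $3$. By Minkowski's lemma they are trivial. Hence $\TT_x/G=\Lambda_{\R,x}/\Gamma$ for a lattice $\Gamma\supset\Lambda_x$, and $\Lambda$ is constant on this torus. The restriction of $c$ to it is a homomorphism $\Gamma\to N\Lambda_x$ which equals $N\cdot\mathrm{id}$ on $\Lambda_x$, hence on $\Gamma$. So $\Gamma=\Lambda_x$, and $\epsilon$ is injective.

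A chart of $V'$ is therefore an open embedding near each of its fibres. The tori form a partition of $V'$, and any two have disjoint saturated neighbourhoods. So the bases of small charts glue to a normal variety $Y$, and $V'\to Y$ is a torus fibration.
\end{proof}

The last lemma is an instance of the method of Viehweg and Zuo \cite{VZ02}. If the total space of a torus fibration $\varphi$ has a real cohomology class that is K\"ahler on the fibres, then $R^1\varphi_*\R$ and its exterior powers are polarised real variations of Hodge structure. We then call $\varphi$ \emph{polarised}.

\begin{lemma}\label{base}
Let $(\bar Y,B)$ be a projective pair. Let $\varphi$ be a polarised torus fibration over $\bar Y\setminus B$ with unipotent local monodromy, and let $\bar\lambda$ be the canonical extension of $\lambda$. If $K_{\bar Y}+B+\bar\lambda$ is big, then $K_{\bar Y}+B$ is big.
\end{lemma}

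\begin{proof}
Let $d$ be the fibre dimension, and put $\Omega=\Omega_{\bar Y}(\log B)$. The line bundle $\bar\lambda$ is the top piece of the logarithmic Higgs bundle of $R^d\varphi_*\R$. The last iterate of the Higgs field that does not kill $\bar\lambda$ gives a non-zero map $\bar\lambda\to\mathcal N\otimes\Omega^{\otimes k}$, where $k\geq0$ and $\mathcal N$ is the kernel of the Higgs field. We obtain a non-zero map
$$
\mathcal N^*\otimes\sO(K_{\bar Y}+B+\bar\lambda)\longrightarrow\Omega^{\otimes k}\otimes\det\Omega\subset\Omega^{\otimes(k+\dim\bar Y)}.
$$
The sheaf $\mathcal N^*$ is weakly positive \cite{Zuo00,Bru18}, so the image has big determinant. By Campana and P\u aun \cite{CP19}, if a tensor power of $\Omega$ contains a subsheaf with big determinant, then $K_{\bar Y}+B$ is big.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{log}]
Taking determinants shows that $K_X+D$ is nef. By Theorem \ref{abundance}(1) there are a fibration $f:X\to M$ and an ample $\Q$-divisor $H$ with $K_X+D\sim_\Q f^*H$. On the fibres $\Omega_X(\log D)$ is nef with torsion determinant, hence numerically flat. So Lemma \ref{seifert} applies. The set $M^\circ$ is open and constructible, hence Zariski open. Put $X^\circ=f^{-1}(M^\circ)$; it contains $X\setminus D$.

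\step{Step 1: The toric fibration.}
Each reduced fibre $Z\subset X^\circ$ has a fibration $\rho_Z:Z\to A_Z$ as in Lemma \ref{flat}. The group $\pi_1(Z)$ is virtually abelian of rank $2\dim A_Z$. By Lemma \ref{seifert}(2) this rank does not depend on $Z$. So the fibres of all the $\rho_Z$ have the same dimension $s$.

Let $F$ be such a fibre. Its normal bundle in $X$ is an extension of $N_{Z/X}|_F$ by a trivial bundle, so it is trivial by (N4). Since $H^1(F,\sO_F)=0$, Kodaira's deformation theory shows that a neighbourhood of $F$ is smoothly fibred by deformations of $F$. These are contracted by $f$. Being simply connected, they have no non-constant map to a torus quotient, so they are fibres of the maps $\rho_{Z'}$. Thus the $\rho_Z$ fit together into a smooth fibration $\rho:X^\circ\to A^\circ$.

\step{Step 2: The torus fibration.}
A point of $X^\circ$ lies on at most $s$ components of $D$, with equality exactly at the torus-fixed points of the fibres of $\rho$. By transversality these points form a submanifold that is finite \'etale over $A^\circ$. Let $S$ be one of its connected components. Its closure $\bar S$ is a connected component of an intersection $D_1\cap\dots\cap D_s$ of components of $D$, with $\bar S=X$ if $s=0$. Since $S=\bar S\cap X^\circ$ is Zariski open in $\bar S$, its fundamental group is finitely generated.

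Let $\tilde N\to\Sigma$ be as in Lemma \ref{seifert}(2). By transversality, each component of the preimage of $S$ in $\tilde N$ is a smooth family of torus quotients over $\Sigma$. Its cover defined by the translation subgroup is a torus fibration, and we get torus charts on $S$. At a general point of $S$, the lattice of any such chart is the translation lattice of the component of $S\cap Z$ through that point. So the charts form an atlas.

Lemma \ref{atlas} gives a finite \'etale cover $A\to S$ and a torus fibration $\varphi:A\to Y$, which is the Stein factorisation of $A\to M^\circ$. The manifold $Y$ is finite over $M^\circ$ and \'etale over a Zariski open subset of $M$. By the Riemann existence theorem it is quasi-projective. Its dimension is $\dim M=\kappa(K_X+D)$.

\step{Step 3: The principal bundle.}
Put $U'=(X\setminus D)\times_{A^\circ}A$, a finite \'etale cover of $X\setminus D$. The map $A\to S$ defines a section of $X^\circ\times_{A^\circ}A\to A$. The relative logarithmic tangent bundle is trivial on the fibres, so it is the pull-back of its restriction to this section. That restriction has the canonical frame $z_i\,\partial/\partial z_i$, where $z_i$ is a local equation of $D_i$.

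We obtain $s$ global vertical vector fields. On each fibre they generate the standard torus action in the toric coordinates centred at the chosen fixed point. So they integrate to an action of $(\C^*)^s$ which makes $U'\to A$ a principal bundle.

\step{Step 4: The base is of log general type.}
Choose a projective pair $(\bar Y,B)$ with $Y=\bar Y\setminus B$ and a morphism $\pi:\bar Y\to M$ extending $Y\to M^\circ$. The eigenvalues of the local monodromies of $R^1\varphi_*\Z$ are roots of unity, by Borel's argument \cite[Lemma 4.5]{Sch73}, which needs only a real polarisation. As the monodromy is trivial modulo $3$, they are equal to $1$. By Lemma \ref{base} it suffices to show that $K_{\bar Y}+B+\bar\lambda$ is big.

Let $k$ be sufficiently divisible and $\sigma\in H^0(M,kH)$. The iterated residue of $f^*\sigma$ is a $k$-canonical form $\sigma_S$ on $\bar S$ with logarithmic poles, all contained in $\bar S\setminus S$. Its pull-back to $A$ comes from a section $\sigma_Y$ of $k(K_Y+\lambda)$, and $\sigma\mapsto\sigma_Y$ is injective. It remains to see that $\sigma_Y$ extends to a section of $k(K_{\bar Y}+B+\bar\lambda)$.

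We may work near a general point $y$ of a component $\{t_1=0\}$ of $B$. Write
$$
\sigma_Y=a\cdot(dt_1\wedge\dots\wedge dt_r\otimes e)^{\otimes k},
$$
where $e$ generates $\bar\lambda$. Let $u\neq0$ be a germ of function on $M$ at $\pi(y)$ that vanishes on $M\setminus M^\circ$. For every $\varepsilon>0$ the measure $|f^*u|^\varepsilon|\sigma_S|^{2/k}$ has finite mass over a neighbourhood of $\pi(y)$. Integrating along $\varphi$ shows that
$$
|\pi^*u|^\varepsilon\,|a|^{2/k}\,\|e\|^2
$$
is integrable near $y$, where $\|e\|$ is the Hodge norm. By Schmid's estimates \cite{Sch73}, $\|e\|$ is bounded below by a negative power of $-\log|t_1|$. Hence $|t_1|^\varepsilon|a|^{2/k}$ is integrable for every $\varepsilon>0$. So $a$ has a pole of order at most $k$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (a), and run the preceding proof with $D=0$. Then $s=0$, and we get a finite \'etale cover $X'$ with a torus fibration $\varphi:X'\to Y$ onto a projective manifold of general type. The divisor $K_Y+\lambda$ is ample, as it is the pull-back of $H$ by the finite map $Y\to M$.

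A period map from $\mathbb P^1$ to the Siegel space is constant. So every rational curve $C\subset Y$ satisfies $\lambda\cdot C=0$, and hence $K_Y\cdot C>0$. We conclude as in \cite{Hor13}. The big divisor $K_Y$ is nef by the cone theorem and semiample by the base-point-free theorem. The exceptional locus of its contraction is covered by contracted rational curves \cite[Thm.2]{Kaw91}, so it is empty. Thus $K_Y$ is ample.

Assume (b). We have an exact sequence
$$
0\to\varphi^*\Omega_Y\to\Omega_{X'}\to\varphi^*\mathcal H\to0,\qquad\mathcal H=\varphi_*\Omega_{X'/Y}.
$$
The Hodge bundle $\mathcal H$ is Griffiths semipositive, hence nef. So $K_Y+\lambda$ is ample and $\varphi$ is the Iitaka fibration. For large $m$ both $\Omega_Y$ and $\mathcal H$ are nef after twisting by $m(K_Y+\lambda)$, which gives (a). The same sequence shows that $\Omega_X$ is nef if $\Omega_Y$ is.

Finally suppose that $\Omega_X$ is nef. Starting from a K\"ahler form on $X'$, construct $\bar\omega$ and $\theta$ as in Step 1 of Lemma \ref{atlas}. The form $\bar\omega$ is K\"ahler, and $\ker\theta$ is the orthogonal complement of the fibres. This distribution is complex and $\TT$-invariant, and it is integrable since $\theta$ is closed. So over a small ball in $Y$ its leaves are holomorphic sections $s_a$, $a\in\TT$, forming a single $\TT$-orbit. The forms $s_a^*\bar\omega$ do not depend on $a$ and glue to a K\"ahler form $\omega_Y$.

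Nefness of $\Omega_{X'}$ means that for each $\varepsilon>0$ there is a smooth function $\psi$ on the complement of the zero section in $T_{X'}$ such that
$$
\psi(t\xi)=\psi(\xi)+\log|t|^2\qquad\text{and}\qquad dd^c\psi\geq-\varepsilon\bar\omega .
$$
The formula $\psi_Y(\xi)=\int_\TT\psi(ds_a(\xi))\,da$ defines a global smooth function on $T_Y$ minus the zero section. It has the same homogeneity, and $dd^c\psi_Y\geq-\varepsilon\omega_Y$. So $\Omega_Y$ is nef.
\end{proof}

In the situation of Theorem \ref{sub}, a resolution of $V$ need not have nef cotangent bundle, so Lemma \ref{seifert} is not available. We construct the torus charts by a compactness argument.

\begin{proof}[Proof of Theorem \ref{sub}]
Let $g:V\to X$ be the finite morphism and $\omega$ a K\"ahler form on $X$. We will use three observations.
\begin{enumerate}
\item[(i)] Neither $X$ nor $V$ contains a rational curve. So every meromorphic map from a manifold to $V$ is holomorphic.
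\item[(ii)] A generically immersive map $h:T\to X$ from a torus is an immersion, by (N3) applied to $\bigwedge^{\dim T}dh$. Its conormal bundle is nef by (N2). So a non-zero section of its normal bundle has no zeros.
\item[(iii)] Let $p:F\to X$ be a generically immersive map from a compact K\"ahler manifold. After blowing up $F$, its Gauss map is holomorphic. Then $p^*\Omega_X\to\Omega_F$ factors through a nef quotient bundle $Q_F$ of rank $\dim F$. Hence $K_F=\det Q_F+R$, where $R\geq0$ is the degeneracy divisor of $Q_F\to\Omega_F$.
\end{enumerate}

By (iii) and Theorem \ref{abundance}(2) we have $\kappa(V)\geq0$. Choose a K\"ahler resolution $\tilde V\to V$ on which the Iitaka fibration is a morphism $f:\tilde V\to B$ to a projective manifold. Let $\tilde g:\tilde V\to X$ be the induced map. We may assume that the fibre dimension $d$ is positive.

After further blow-ups the Gauss map of the fibres is holomorphic. So there is a nef quotient $Q$ of $\tilde g^*\Omega_X$, of rank $d$, such that generically $Q^*=d\tilde g(T_{\tilde V/B})$. Let $B_0\subset B$ be a dense Zariski open set over which $f$ is smooth and $\tilde g$ is generically immersive on every fibre.

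\step{Step 1: The general fibres.}
A very general fibre $F$ has Kodaira dimension zero. By Theorem \ref{abundance}(2), after blowing up $F$ we have a projective bimeromorphic morphism $\pi:F\to F_0$ onto a K\"ahler klt variety with torsion canonical class. We may also assume that (iii) applies. Then $\det Q_F+R$ is $\Q$-linearly equivalent to a $\pi$-exceptional divisor. Intersecting with $(\pi^*\alpha)^{d-1}$, for a K\"ahler class $\alpha$, shows that $R$ is exceptional. The nef class $\det Q_F$ is then exceptional too, so it is zero by the negativity lemma.

By (N4) the bundle $Q_F$ is flat. So the tangent bundle of $F_0$ is flat outside a set of codimension two, hence on the whole smooth locus. A compact K\"ahler klt variety with this property is the quotient of a torus $T$ by a finite group $G$ of automorphisms \cite[Thm.D]{CGGN22}. By (i) and (ii) the induced map $T\to X$ is an immersion. It is $G$-invariant, so $G$ acts freely.

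Thus $\pi_1(F)$ is the fundamental group of a torus quotient. The cover of $F$ defined by the translation subgroup has Albanese map of degree one. This is a topological property, so it holds for all fibres over $B_0$. Over a small ball in $B_0$, take the relative Albanese of the corresponding cover of the family. By (i) we obtain a holomorphic family of maps
$$
u_b:T_b\to V
$$
from $d$-dimensional tori. Each $g\circ u_b$ is an immersion by (ii).

Let $V_0\subset V$ be a dense Zariski open set over which $\tilde V\to V$ is an isomorphism and which maps to $B_0$. These families are \'etale over $V_0$, and the lattices of the $T_b$ define a local system $\Lambda^0$ of vector fields on $V_0$.

\step{Step 2: Every point $v\in V$ lies on a limit of the tori $T_b$.}
Choose a disc $c:\Delta\to\tilde V$ such that $c(0)$ lies over $v$ and $c(\Delta^*)$ lies over $B_0$. The family $\tilde V\times_B\Delta^*$ has the section $c$. So it has a finite \'etale cover to which $c$ lifts and which restricts on each fibre to the cover of Step 1. By Grauert--Remmert this extends to a normal variety $\sW$, finite over the closure of $\tilde V\times_B\Delta^*$ in $\tilde V\times\Delta$. After a base change, the connected central fibre $\sW_0$ is reduced.

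For $t\neq0$ the fibre $\sW_t$ is a modification of one of the tori above, say $T_t$. The pull-back of $Q^*$ to $\sW_t$ equals that of the tangent bundle of $T_t$, since both are subbundles of the pull-back of $T_X$ and they agree generically. So the direct image of $Q^*$ on $\Delta$ is free of rank $d$. Let $\xi_1,\dots,\xi_d$ be a basis. A non-trivial constant linear combination of the $\xi_i$ is not divisible by $t$, so it is not identically zero on $\sW_0$. By (N3) it has no zero on $\sW_0$. Hence the $\xi_i$ form a frame of $Q^*$ near $\sW_0$.

Use this frame and the origin $c(t)$ to write $T_t=\C^d/\Lambda_t$. The maps $u_t:\C^d\to V$ and $h_t=g\circ u_t$ then satisfy $u_t(0)\to v$ and
$$
C^{-1}|\xi|\leq|dh_t(\xi)|_\omega\leq C|\xi|,
$$
with $C$ independent of small $t$. By the Cauchy estimates $h_t$ is injective on a ball of fixed radius, so the non-zero vectors of $\Lambda_t$ are bounded away from zero. The covolume of $\Lambda_t$ is bounded above, because $\int_{T_t}h_t^*\omega^d$ is constant. The $u_t$ are equicontinuous, because the $h_t$ are and $g$ is finite.

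By the theorems of Mahler and Arzel\`a--Ascoli, the lattices $\Lambda_t$ and the maps $u_t$ converge along a sequence $t_j\to0$. The limit is a map $u_0:T_0\to V$ from a $d$-dimensional torus. Its image contains $v$, and $h_0=g\circ u_0$ is an immersion.

\step{Step 3: The map $u_0$ extends to a torus chart.}
Choose a manifold $X_1\supset T_0$ and a local isomorphism $X_1\to X$ extending $h_0$. Put $V_1=V\times_XX_1$. Then $V_1\to V$ is a local isomorphism and $T_0$ embeds in $V_1$. For large $j$ the tori $T_{t_j}$ lift to submanifolds of $V_1$ converging to $T_0$. The $T_b$ close to $T_{t_j}$ lift as well, and they sweep out a set with non-empty interior.

Some irreducible component of the germ at $[T_0]$ of the cycle space of $V_1$ contains these families for infinitely many $j$. Let $\Sigma$ be its normalisation, $\sT\to\Sigma$ the universal family, and $e:\sT\to V_1$ the evaluation map. The cycle $T_0$ is smooth and reduced, so nearby cycles are locally graphs over it. Hence $\sT\to\Sigma$ is a torus fibration.

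We claim that $e$ has finite fibres near $T_0$. Otherwise there is a non-constant arc of cycles, starting at $T_0$ and passing through a fixed point of $T_0$. Its image in $X_1$ is still non-constant, as $V_1\to X_1$ is finite. The lowest order term of this deformation is a non-zero section of $N_{T_0/X_1}$ with a zero. This contradicts (ii).

It follows that $\dim\sT=\dim V$, and that the lifts of the $T_b$ fill an open subset of $\Sigma$. By the identity theorem, the fibres of $\sT\to\Sigma$ are contracted by $V_0\to B$ wherever they meet the preimage of $V_0$. So two of the cycles through a point over $V_0$ have the same germ there, and they coincide. Thus $e$ is generically injective. Since $V_1$ is normal, $e$ is an open embedding, and $\sT\to V$ is a torus chart whose image contains $v$.

The lattice of this chart agrees with $\Lambda^0$ on a non-empty open set, hence on the connected preimage of $V_0$. So the charts obtained for all $v\in V$ form a torus atlas.

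\step{Step 4: Conclusion.}
Lemma \ref{atlas}, applied to $g^*\omega$, gives a finite \'etale cover $V'\to V$ and a torus fibration $V'\to Y$ with $\dim Y=\kappa(V)$. Let $\hat Y\to Y$ be a resolution. The manifold $V'\times_Y\hat Y$ is bimeromorphic to an \'etale cover of $\tilde V$, so its Kodaira dimension is $\dim Y$. Thus $K_{\hat Y}+\lambda$ is big. In particular $Y$ is Moishezon, and we can choose $\hat Y$ projective. The fibration over $\hat Y$ is polarised by the pull-back of $\omega$, so $K_{\hat Y}$ is big by Lemma \ref{base}.
\end{proof}

\end{document}
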